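\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textit{#1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\up}{^{\uparrow}}

\begin{document}

\title[The Torsion Problem for $2V$]{A Short Proof that the Brin-Thompson
Group~$2V$ Has Unsolvable Torsion Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Belk and Bleak that the torsion problem
for the Brin-Thompson group $nV$ is unsolvable when $n\geq 2$. The original
proof rests on a theorem of Kari and Ollinger about reversible Turing machines.
Ours starts from the halting problem for ordinary two-counter machines. We
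arrange the computations of such a machine in a graph, and obtain the required
element of $2V$ from depth-first search in this graph. The undecidability of the
periodicity and finiteness problems for asynchronous transducers follows as
before.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group with a fixed finite generating set. The \newword{torsion
problem} for $G$ asks for an algorithm that tells which words represent elements
of finite order. There are finitely presented groups that admit no such
algorithm~\cite{BBN}, and this can happen even when the word problem is
solvable~\cite{ALM}.

Natural examples occur among Brin's groups $nV$, which act on products of $n$
Cantor sets by replacing prefixes~\cite{Brin}. Each of them is finitely
presented~\cite{Brin2,HM} and has solvable word problem. The first is Thompson's
group $V$, in which torsion can be decided (see~\cite{BeMa}). Belk and
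Bleak~\cite{BB} showed that it cannot be decided in any of the others.

\begin{theorem}[Belk-Bleak]\label{thm:Main}
If $n\geq 2$, then no algorithm decides whether a word in the generators of $nV$
represents an element of finite order.
\end{theorem}

Their proof encodes reversible Turing machines in $2V$, and then quotes the
theorem of Kari and Ollinger~\cite{KO} that periodicity of such machines is
undecidable. The difficulty lies in the quoted theorem. The halting problem
concerns one orbit, while the order of an element depends on all of them, and a
machine started on an arbitrary tape may search forever for a marker that is not
there. Hooper's remedy~\cite{Hooper} is to interrupt every long search with a
recursive call to the whole computation.

Kari and Ollinger carry this out reversibly. They begin with Morita's reversible
two-counter machines~\cite{Morita}, run each call backwards when it exhausts its
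space, and control arbitrary tapes by means of a language of well-formed nested
simulations. Salo~\cite{Salo} gives a recent account of their construction, and
the related construction of Baeumer and Kresin~\cite{BK} also begins with a
reversible counter machine. Dudenhefner~\cite{Dud} has adapted Hooper's argument
to two-stack machines that need not be reversible, with the case analysis done
in a proof assistant.

The purpose of this paper is to prove Theorem~\ref{thm:Main} directly. We assume
only the undecidability of halting for two-counter machines, together with the
finite generation of $nV$ that is implicit in the statement. We keep Hooper's
recursive calls, but simplify their use in two ways. First, each call receives a
number that shrinks as the computation proceeds, so no call ever runs out of
space. Second, we describe only the forward steps and the calls, as the edges of
a graph. Depth-first search in this graph is automatically reversible, and it
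takes care of undoing a computation and returning from a call. Thus we need no
reversible counter machines, no search subroutines, and no notion of a
well-formed configuration. One short argument
(Proposition~\ref{prop:Recurrence}) handles all starting configurations. Our
rules change the lengths of words, which is permitted in $2V$, so we do not
reprove the Kari-Ollinger theorem for Turing machines.

Several other ingredients are borrowed. The pattern of our calls, which point
back into the region just crossed, is modelled on the SMART machine of
Cassaigne, Ollinger, and Torres-Avil\'es~\cite{COT}. Touring a tree of
configurations is an idea of Sipser~\cite{Sipser}, used for reversible
simulation by Lange, McKenzie, and Tapp~\cite{LMT}, and recording past states to
gain injectivity is familiar from Bennett~\cite{Bennett}. Limiting a computation
by a supply of fuel is a standard device (see for example~\cite{Campbell}), and
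Dudenhefner~\cite{Dud} uses powers of $5$ to make a counter increase, much as we
use them to make it decrease. The passage from a partial injection to an element
of $2V$ combines constructions from \cite{KO} and~\cite{BB}.

In the last section we recall how Belk and Bleak deduce their results on the
asynchronous transducers of~\cite{GNS}.

\begin{theorem}[Belk-Bleak]\label{thm:Transducers}
It is undecidable whether an invertible asynchronous transducer defines a map of
finite order. In particular, it is undecidable whether finitely many such
transducers generate a finite group.
\end{theorem}

\section{Counter Machines}

In this section we recall two-counter machines and supply them with fuel.
Following Minsky~\cite[Chapter~14]{Minsky}, we store the two counters as the
exponents of $2$ and $3$ in a single positive integer.

\begin{definition}
A \newword{counter machine} $\M$ consists of
\begin{itemize}
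\item a finite set $Q$ of \newword{states}, including an \newword{initial state}
$q_0$ and a \newword{halting state} $h\neq q_0$,
\item a \newword{multiplier} $\rho_q\in\{1,2,3,\frac12,\frac13\}$ for each state
$q\neq h$, and
\item a \newword{successor} $\delta(q,m)\in Q$ for each state $q\neq h$ and
positive integer $m$, which depends only on $q$ and $\gcd(m,6)$.
\end{itemize}
A \newword{step} of $\M$ takes $(q,m)$ to $\bigl(\delta(q,m),\rho_q m\bigr)$,
provided that $q\neq h$ and $\rho_q m$ is an integer. We say that $\M$
\newword{halts} if the steps from $(q_0,1)$ lead to the state~$h$.
\end{definition}

The multipliers increment and decrement the counters, and $\gcd(m,6)$ tells
which counters are zero. So these are the usual two-counter machines, started
with both counters empty, and we have the following classical result.

\begin{theorem}[Minsky]\label{thm:Minsky}
No algorithm decides whether a given counter machine halts.\hfill\qedsymbol
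\end{theorem}

By adding a new initial state, which passes to the old one when $\gcd(m,6)=1$,
we may assume throughout that
\begin{equation}\label{eq:Normal}
\rho_{q_0}=1,\qquad\text{and}\qquad
\delta(q_0,m)=q_0\ \text{ whenever }\gcd(m,6)\neq 1.
\end{equation}

\begin{definition}
A \newword{fuelled step} takes $(q,m)$ to $\bigl(\delta(q,m),\rho_q m/5\bigr)$,
provided that $q\neq h$ and $\rho_q m/5$ is an integer. A positive integer $m$
is \newword{successful} if the fuelled steps from $(q_0,m)$ lead to the
state~$h$.
\end{definition}

\begin{proposition}\label{prop:Fuel}
If $\M$ halts, then some integer of the form $6k+1$ is successful. If $\M$ does
not halt, then no integer is successful.
\end{proposition}
\begin{proof}
Division by $5$ does not affect the counters. If $\gcd(m,6)\neq 1$, then by
\eqref{eq:Normal} the fuelled steps from $(q_0,m)$ never leave the state $q_0$.
If $\gcd(m,6)=1$, they produce the same states and counter values as the
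ordinary steps from $(q_0,1)$, until the factors of $5$ in $m$ are used up. This
proves the second assertion. It also shows that if $\M$ halts in $t$ steps, then
$25^t$ is successful, and $25^t\equiv 1\pmod 6$.
\end{proof}

\section{The Group $2V$}\label{sec:2V}

In this section we recall the groups $nV$ and describe a convenient source of
elements of~$2V$. We write $A^\infty$ for the compact space of infinite
sequences over a finite alphabet $A$, and we put $C=\{0,1\}^\infty$.

\begin{definition}
A bijection $f$ of $C^2$ belongs to $2V$ if there is a partition of $C^2$ into
finitely many rectangles $\alpha C\times\beta C$, on each of which $f$ has the
form
\[
(\alpha x,\beta y)\;\mapsto\;(\alpha'x,\beta'y).
\]
Here $\alpha,\beta,\alpha',\beta'$ are finite binary words. A list of these
\newword{prefix replacements} is a \newword{table} for $f$. The group $nV$ is
defined in the same way with $n$ coordinates.
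\end{definition}

Tables can be inverted by exchanging their two sides, and composed after
subdividing rectangles. A table represents the identity exactly when it changes
no prefix. Thus equality of elements given by tables is decidable. Since $nV$ is
finitely generated~\cite{Brin2,HM}, we can convert a table into a word in the
generators by trying all words in turn.

It will help to allow states, larger alphabets, partial maps, and exchanges of
the two coordinates.

\begin{definition}
Let $S$ be a finite set of states, let $A$ be a finite alphabet with at least
two letters, and let $Y=S\times A^\infty\times A^\infty$. A \newword{rule} is a
map of one of the two kinds
\[
(p,\alpha x,\beta y)\mapsto(p',\alpha'x,\beta'y)
\qquad\text{or}\qquad
(p,\alpha x,\beta y)\mapsto(p',\beta'y,\alpha'x),
\]
where the states $p,p'$ and the finite words $\alpha,\beta,\alpha',\beta'$ are
fixed, and $x,y$ range over~$A^\infty$. A \newword{stack machine} is an
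injective partial function $g$ on $Y$ given by finitely many rules with disjoint
domains. The \newword{run} from $z\in Y$ is the sequence $z,g(z),g^2(z),\ldots$,
continued for as long as it is defined.
\end{definition}

In the next proof, the reversal of time comes from \cite[Theorem~8]{KO} and the
binary encoding comes from~\cite{BB}.

\begin{proposition}\label{prop:Encode}
From a stack machine $g$ we can compute a table for an element $f\in 2V$ with
the following properties.
\begin{enumerate}
\item If every run of $g$ stops, then $f$ has finite order.
\item If some run of $g$ visits infinitely many different points, then $f$ has
infinite order.
\end{enumerate}
\end{proposition}
\begin{proof}
We first remove the rules of the second kind. Add a bit to the state, and let
$\bigl((p,0),x,y\bigr)$ and $\bigl((p,1),y,x\bigr)$ both stand for $(p,x,y)$.
Lift $g$ to this two-to-one cover of $Y$ by changing the bit exactly when a rule
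of the second kind is used. The lift is injective, its rules are all of the
first kind, and its runs are the lifts of the runs of~$g$. So we may assume that
$g$ has only rules of the first kind.

Next define $F$ on $Y\times\{+,-\}$ by
\[
F(z,\pm)\;=\;
\begin{cases}
\bigl(g^{\pm1}(z),\pm\bigr) & \text{if $g^{\pm1}(z)$ is defined},\\
(z,\mp) & \text{otherwise}.
\end{cases}
\]
This is a bijection, whose inverse is given by the same formula with $g^{-1}$ in
place of~$g$. Whether $g^{\pm1}(z)$ is defined depends only on the state and on
prefixes of a known length. Hence, counting the sign as part of the state, we
can list finitely many rules of the first kind that define~$F$.

In case (2), $F$ has an infinite orbit. In case (1), the domains of the powers
of $g$ are nested closed sets with empty intersection, so by compactness some
$g^b$ has empty domain. Then $Y$ is partitioned into maximal chains
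$z_1\mapsto\cdots\mapsto z_k$ with $k\leq b$. Each chain gives one cycle of $F$
of length $2k$, so $F^{(2b)!}$ is the identity.

Finally, encode the states of $F$ by one complete binary prefix code and the
letters of $A$ by another, using codes of the form
$\{0,10,\ldots,1^{j-1}0,1^j\}$. Denote the encodings by hats. Every infinite
binary sequence begins with exactly one word of each code, so
$(p,x,y)\mapsto(\hat p\hat x,\hat y)$ is a bijection onto $C^2$. It turns rules
of the first kind into prefix replacements, and therefore conjugates $F$ to an
element $f\in 2V$.
\end{proof}

\section{Counter Machines in $2V$}

In this section we prove Theorem~\ref{thm:Main}. Fix a counter machine $\M$. We
will build a stack machine whose runs all stop if and only if $\M$ halts.

Let $A$ consist of the letter $0$ and three \newword{markers}
$\mathsf{L}_q,\mathsf{N}_q,\mathsf{R}_q$ for each $q\in Q$. For $x\in A^\infty$,
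let $|x|\in\{1,2,\ldots,\infty\}$ be the position of the first marker in $x$,
with $|000\cdots|=\infty$. A \newword{vertex} is any triple
$(q,x,y)\in Q\times A^\infty\times A^\infty$. Its \newword{output} is $|x|$, its
\newword{input} is $|y|$, and its \newword{weight} is $|x|+|y|$. A vertex is
\newword{halting} if its state is $h$, and it is a \newword{call} if its state
is $q_0$ and its output is~$1$.

Put $c_q=6\rho_q\in\{2,3,6,12,18\}$, so that a fuelled step multiplies by
$c_q/30$. We perform this multiplication in unary, using a partial function $N$
on the vertices. It is defined when $q\neq h$ in the following two cases:
\begin{align}
N(q,x,0^{30}y) &= (q,\;0^{c_q}x,\;y),\label{eq:Advance}\\
N(q,x,y) &= \bigl(\delta(q,|y|),\;\mathsf{N}_q\,y,\;0^{d-1}x\bigr)
\quad\text{if $|y|\leq 30$ and $d=\tfrac{c_q|y|}{30}\in\mathbb{Z}$.}
\label{eq:Finish}
\end{align}
A vertex at which $N$ is undefined is a \newword{leaf}. Every other vertex
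$v=(q,x,y)$ has three \newword{children}, namely
\[
Lv=(q_0,\;\mathsf{L}_q\,y,\;x),\qquad Nv,\qquad Rv=(q_0,\;\mathsf{R}_q\,y,\;x).
\]
Note that $Lv$ and $Rv$ are calls whose input is the output of~$v$.

Draw an edge from each vertex to each of its children. The edges given by
\eqref{eq:Advance} are \newword{advances}, and all other edges are
\newword{turns}. The \newword{descendants} of $v$ are the vertices that can be
reached from $v$ by directed paths, including $v$ itself.

\begin{proposition}\label{prop:Paths}
\leavevmode
\begin{enumerate}
\item If a vertex has finite weight, then its children have smaller weight.
\item If all the vertices of a directed path have output at most $K<\infty$,
then the path has at most $2K+18$ edges.
\end{enumerate}
\end{proposition}
\begin{proof}
An advance adds between $2$ and $18$ to the output and subtracts $30$ from the
input. A turn from $(q,x,y)$ leads to a vertex of weight $|x|+e$, where $e=1$
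for $L$ and $R$, and $e=d$ for~\eqref{eq:Finish}. In either case $e\leq 18$.
Also $e<|y|$, because $c_q<30$ and vertices with input $1$ are leaves. This
proves~(1).

A path as in (2) begins with fewer than $K$ consecutive advances. If it
continues with a turn, then the weight after that turn is at most $K+18$, and by
(1) it drops at every later edge.
\end{proof}

\begin{proposition}\label{prop:Simulate}
Let $w$ be a call with finite input $m$. Then the sequence $w,Nw,N^2w,\ldots$
contains a halting vertex if and only if $m$ is successful.
\end{proposition}
\begin{proof}
Consider any vertex with state $q\neq h$, output $1$, and finite input
$a=30k+r$, where $1\leq r\leq 30$. After $k$ advances the output is $c_qk+1$ and
the input is~$r$. Since $c_qa/30=c_qk+c_qr/30$, formula \eqref{eq:Finish} now
applies exactly when there is a fuelled step from $(q,a)$. If it applies, the
next vertex has state $\delta(q,r)=\delta(q,a)$, output $1$, and input
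$(d-1)+(c_qk+1)=c_qa/30$. Thus iterating $N$ from $w$ performs precisely the
fuelled steps from $(q_0,m)$.
\end{proof}

We now define depth-first search. Take two copies $v\dn$ and $v\up$ of each
vertex $v$, regarding the arrow as part of the state. We say that a run
\newword{enters} $v$ when it is at $v\dn$, and \newword{exits} $v$ when it is
at~$v\up$. For each vertex $v$ that is not a leaf, let $g$ map
\begin{equation}\label{eq:Search}
v\dn\mapsto(Lv)\dn,\qquad (Lv)\up\mapsto(Nv)\dn,\qquad
(Nv)\up\mapsto(Rv)\dn,\qquad (Rv)\up\mapsto v\up.
\end{equation}
For each leaf $v$ that is not halting, let $g$ map $v\dn\mapsto v\up$. Elsewhere
$g$ is undefined. So a run stops exactly when it enters a halting vertex or
exits a vertex that has no parent.

\begin{proposition}\label{prop:Machine}
The map $g$ is a stack machine, and its rules can be computed from~$\M$.
\end{proposition}
\begin{proof}
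The first sequence of a child begins with $\mathsf{L}_q$, $0$, $\mathsf{N}_q$,
or $\mathsf{R}_q$, and this letter tells us which formula produced the child.
Each formula can be undone: in \eqref{eq:Finish}, for instance, we read off $q$
and $y$, which determine $d$ and hence~$x$. Thus $L$, $N$, and $R$ are injective
and have disjoint images, so $g$ is well defined and injective.

Now fix $q$ and a word $\beta$ of length $30$, and let $v=(q,x,\beta y)$ with
$x$ and $y$ varying. Which case of the definition of $N$ applies, if any, depends
only on $q$ and $\beta$. Each child of $v$ has a fixed state, and its sequences
are $x$ and $y$, in a fixed order, with fixed prefixes attached. Hence each
clause in the definition of $g$ contributes at most one rule for each pair
$(q,\beta)$.
\end{proof}

\begin{proposition}\label{prop:Finite}
Let $v$ be a vertex of finite weight. If $v$ has a halting descendant, then the
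run from $v\dn$ stops. If not, then this run reaches~$v\up$.
\end{proposition}
\begin{proof}
This is immediate for leaves. For other vertices it follows from
\eqref{eq:Search} by induction on the weight, using
Proposition~\ref{prop:Paths}(1).
\end{proof}

The next proposition is the heart of the proof. It makes no assumption about
where the run begins.

\begin{proposition}\label{prop:Recurrence}
Let $K$ be a positive integer. Every run that never stops enters a call whose
input is greater than $K$ (and possibly infinite).
\end{proposition}
\begin{proof}
Suppose that a run never stops and enters no such call. We claim that whenever
it enters a vertex, it later exits that vertex. Otherwise, let $v$ be a vertex
that it enters and never afterwards exits. Then $v$ is not a leaf. The run next
enters the call $Lv$, so $v$ has output at most $K$. By \eqref{eq:Search}, some
child of $v$ is also entered and never afterwards exited. Repeating the argument
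gives an infinite directed path with all outputs at most $K$, contrary to
Proposition~\ref{prop:Paths}(2).

By the claim, the run exits some vertex $v_0$. Since it does not stop, $v_0$ has
a parent $v_1$. By the claim again, the run enters and exits any remaining
children of $v_1$, and then exits $v_1$. Continuing, we find that it exits
vertices $v_0,v_1,v_2,\ldots$, each a child of the next. By
Proposition~\ref{prop:Paths}(2), some $v_i$ has output greater than $K+18$.
Turns always produce output $1$, so the edge from $v_{i+1}$ to $v_i$ is an
advance, and $v_{i+1}$ has output greater than~$K$. But on exiting
$v_i=Nv_{i+1}$, the run enters $Rv_{i+1}$. This is a call with input greater
than $K$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:Reduction}
If $\M$ halts, then every run of $g$ stops. If $\M$ does not halt, then some run
of $g$ visits infinitely many different points.
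\end{theorem}
\begin{proof}
Let $k\geq 0$, and let $w$ be any call with input greater than $30(k+1)$. Since
$c_{q_0}=6$, for $0\leq j\leq k$ the vertex $w_j=N^jw$ has state $q_0$, output
$6j+1$, and input greater than $30$. So $Lw_j$ is a call with input $6j+1$. By
Proposition~\ref{prop:Finite}, the run from $w\dn$ begins
\begin{equation}\label{eq:Run}
w_0\dn\mapsto(Lw_0)\dn\mapsto\cdots\mapsto(Lw_0)\up\mapsto
w_1\dn\mapsto\cdots\mapsto w_k\dn\mapsto(Lw_k)\dn,
\end{equation}
unless some $Lw_j$ with $j<k$ has a halting descendant, in which case it stops.

Suppose that $\M$ halts. By Proposition~\ref{prop:Fuel} we can choose $k$ so
that $6k+1$ is successful. Then $Lw_k$ has a halting descendant by
Proposition~\ref{prop:Simulate}, so the run from $w\dn$ stops in any case. This
holds for every call $w$ with input greater than $30(k+1)$. By
Proposition~\ref{prop:Recurrence}, every run stops.

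Suppose that $\M$ does not halt. Every descendant of a call with finite input
has the form $N^iu$, where $u$ is again a call with finite input: take $u$ to be
the result of the last use of $L$ or $R$ along the path, or the original call if
there is none. By Propositions \ref{prop:Fuel} and~\ref{prop:Simulate}, no such
descendant is halting. So if $w$ is a call with infinite input, then
\eqref{eq:Run} holds for every $k$. The vertices $w_k$ are distinct, since their
outputs are.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Given $\M$, we use Propositions \ref{prop:Machine} and~\ref{prop:Encode} to
compute a table for an element $f\in 2V$. By Theorem~\ref{thm:Reduction}, $f$
has finite order if and only if $\M$ halts. Letting $f$ act on the first two
coordinates of $C^n$ gives an element of $nV$ of the same order, and we can
compute a word for it as in Section~\ref{sec:2V}. An algorithm for the torsion
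problem in $nV$ would therefore contradict Theorem~\ref{thm:Minsky}.
\end{proof}

The smallest counter machine already shows how the construction works.

\begin{example}
Let $Q=\{q_0,h\}$ and $\delta(q_0,1)=h$, so that $\M$ halts in one step. Let $w$
be a call with input greater than $150$. The run from $w\dn$ enters calls with
inputs $1$, $7$, $13$, and $19$. These numbers contain no fuel, so the calls are
leaves and the run exits them at once. It then enters the call $u=Lw_4$ with
input $25$, and ends with
\[
u\dn\mapsto(Lu)\dn\mapsto(Lu)\up\mapsto(Nu)\dn,
\]
since $Nu$ is halting.

Now consider $v=(q_0,000\cdots,000\cdots)$. Here $Nv=v$, which is an endless
search for a marker. However, $g$ sends $v\dn$ to $(Lv)\dn$ and $v\up$ to
$(Rv)\dn$. Both $Lv$ and $Rv$ are calls with infinite input, so both runs stop.
This is why we place a call on each side of $Nv$: without $L$ the point $v\dn$
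would be fixed, and without $R$ the point $v\up$ would be fixed.
\end{example}

\section{Transducers}

In this section we deduce Theorem~\ref{thm:Transducers}. The argument is that
of~\cite{BB}, and is included for completeness.

An \newword{asynchronous transducer} is a deterministic finite automaton that
writes a finite, possibly empty, word each time it reads a letter. It is
\newword{invertible} if the resulting map on infinite sequences is a
homeomorphism.

\begin{proof}[Proof of Theorem~\ref{thm:Transducers}]
Identify $C^2$ with the space of infinite sequences of pairs of bits. Given a
table for $f\in 2V$, subdivide its rectangles until all the prefixes $\alpha$
and $\beta$ have the same length $k\geq 1$. The following transducer
computes~$f$. It reads $k$ pairs without writing anything. These determine the
new prefixes $\alpha'$ and $\beta'$, which it places in two queues. From then
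on, it adds the two bits of each pair it reads to the backs of the respective
queues, and then removes and writes the pair of bits at their fronts. The queues
have bounded length, so finitely many states suffice.

This transducer is invertible and can be computed from a word for $f$. It
generates a finite group exactly when $f$ has finite order, so both assertions
follow from Theorem~\ref{thm:Main}.
\end{proof}

\end{document}
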